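\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\Kbt}{\widetilde{\mathbf{K}}}
\newcommand{\nut}{\widetilde{\nu}}

\title{Equilibrium Uniqueness Beyond Concavity\\ in Concentrated Liquidity Market Makers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang, El-Azouzi, Lee, Chan and Fanti model a concentrated liquidity market maker as a game among budget-constrained liquidity providers (LPs), who split the fees of each price range in proportion to the $\alpha$-th power of their liquidity. They prove that the Nash equilibrium is unique for $0<\alpha\le1$, where utilities are concave. We extend this theorem to the non-concave regime $\alpha>1$ and to correlated equilibria. Every instance has a threshold $\alpha^*>1$ such that, for all $0<\alpha\le\alpha^*$, there is exactly one correlated equilibrium, and it is a pure Nash equilibrium. Quantitatively, a Nash equilibrium that gives each LP at least a fraction $\rho$ of the fees in each range is the only correlated equilibrium whenever
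\[
\alpha\le 1+c\rho,\qquad\text{where } c=0.3178\ldots \text{ solves } c\,(2-\ln c)=1 .
\]
The constant $c$ is optimal, even for pure equilibria of a pool with one range. The waterfilling pattern persists, and no threshold above $1$ works for all instances. Finally, for every $\alpha>1$, at most one Nash equilibrium has all fee shares at least $1-1/\alpha$.
\end{abstract}

\section{Introduction}

In a concentrated liquidity market maker (CLMM), liquidity providers (LPs) choose how much capital to place in each price range. They compete for the trading fees of each range and bear impermanent loss on what they deposit. Tang et al.~\cite{tang} formulate this competition as a game in which an LP's weight in a range is its liquidity raised to a power $\alpha>0$. They reduce the game to an \emph{atomic game}, with one decision variable per LP and range. Their main theorem says that the atomic game has a unique Nash equilibrium when $0<\alpha\le1$.

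\textbf{The concave regime.} For $\alpha\le1$, each LP solves a concave program, and uniqueness can be approached through Rosen's diagonal strict concavity \cite{rosen}. The pro-rata rule $\alpha=1$ used by deployed pools lies on the boundary of this regime.

\textbf{The non-concave regime.} The model also allows $\alpha>1$, which rewards concentration. An LP's fee is then convex for small deposits, and its marginal fee at zero vanishes. Abandoning a contested range therefore satisfies the first-order conditions, and diagonal strict concavity fails however close $\alpha$ is to $1$. This leads to the following question.
\begin{quote}
\emph{How far beyond $\alpha=1$ does the game have a unique equilibrium, and what determines the limit?}
\end{quote}
Our contributions are as follows.
\begin{enumerate}
\item \textbf{Uniqueness beyond concavity:} We prove uniqueness up to $\alpha=1+c\rho$, where $\rho$ is the smallest fee share (Thm.~\ref{thm:main}). The theorem allows any number of LPs and ranges, arbitrary budgets, and, under a cost condition, ranges that some LPs leave empty. It excludes all other pure, mixed and correlated equilibria. We deduce that the interval of uniqueness extends strictly past $1$ in every instance (Thm.~\ref{thm:every}).
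\item \textbf{Structure of the equilibrium:} For every $\alpha>1$, at most one equilibrium has all shares at least $1-1/\alpha$ (Thm.~\ref{thm:whole}). We also extend waterfilling, and give explicit thresholds for two classes of pools (\S\ref{sec:prop}).
\item \textbf{Optimality:} The constant $c$ cannot be increased, the condition on empty ranges cannot be dropped, and coarse correlated equilibria cannot be included. For every $\alpha>1$, both existence and uniqueness of pure equilibria fail in some instances (Prop.~\ref{prop:sharp}).
\end{enumerate}

\section{Model}

\subsection{The Atomic Game}

There are $N\ge2$ LPs and $M\ge1$ atomic price ranges. Range $m$ has a fee reward $f_m>0$, a price $\epsilon_m>0$ per unit of liquidity, and an impermanent loss rate $\tau_m>0$.\footnote{Positivity of $\tau_m$ is needed even at $\alpha=1$. Take $N=M=2$, $f_m=\epsilon_m=1$, $\chi_m=0$, $\tau=(0,1)$ and $B=(2,1/9)$. Then $\K_1=(x,2/9)$, $\K_2=(0,1/9)$ is an equilibrium for every $x\in[1,16/9]$.} It also carries a weight $\chi_m\ge0$ of non-player liquidity. The main text of \cite{tang} takes $\chi_m=0$, and its appendix allows $\chi_m\ge0$. LP $n$ has a budget $B_n>0$. We call these data, without $\alpha$, an \emph{instance}.

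LP $n$ chooses $\K_n\in\mathbb R_{\ge0}^M$ with spending $A_n\triangleq\sum_m\epsilon_mK_{n,m}\le B_n$. Its utility is
\[
U_n(\K)\triangleq\sum_m\Big(f_m\frac{K_{n,m}^\alpha}{\nu_m}-\tau_mK_{n,m}\Big),\qquad \nu_m\triangleq\chi_m+\sum_iK_{i,m}^\alpha .
\]
The ratio $K_{n,m}^\alpha/\nu_m$ is the LP's \emph{share} of range $m$, taken to be $0$ if $\nu_m=0$. We write $\nu_{-n,m}\triangleq\nu_m-K_{n,m}^\alpha$ and $\delta\triangleq\alpha-1$, and use the convention $0^0=1$.

In the \emph{original game} of \cite{tang}, positions may span several atomic ranges. Tang et al.\ show that its utilities and budget constraints depend only on the induced atomic liquidity $\K$. Any deviation in the atomic game is thus available in the original game, and our uniqueness results determine the atomic liquidity of its equilibria as well.

\subsection{Equilibria and Stationary Profiles}

``Nash equilibrium'' means pure Nash equilibrium unless stated otherwise. A \emph{correlated equilibrium} is a random feasible profile $\K$ such that
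\[
\mathbb E\,U_n(\phi(\K_n);\K_{-n})\le\mathbb E\,U_n(\K)
\]
for every $n$ and every measurable map $\phi$ from $n$'s action set to itself. Every pure or mixed Nash equilibrium is a correlated equilibrium. Requiring the inequality only for constant $\phi$ defines a \emph{coarse} correlated equilibrium.

\begin{definition}[Stationary profile]
Let $\Kbt$ be a feasible profile with shares $p_{n,m}$ and with $\nut_{-n,m}>0$ for all $n,m$. It is \emph{stationary} if there are $\lambda_n\ge0$ with $\lambda_n(B_n-\widetilde A_n)=0$ such that the \emph{shadow costs} $w_{n,m}\triangleq\tau_m+\lambda_n\epsilon_m$ satisfy
\begin{equation}\label{eq:foc}
w_{n,m}\Kt_{n,m}=\alpha f_m\,p_{n,m}(1-p_{n,m})\qquad\text{for all }n,m.
\end{equation}
The \emph{normalized cost} of the pair $(n,m)$ is $\beta_{n,m}\triangleq w_{n,m}\nut_m^{1/\alpha}/f_m$.
\end{definition}

Every Nash equilibrium is stationary (Lemma~\ref{lem:kkt}). The converse can fail.

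\section{Game Theoretic Analysis}

Throughout, $c$ is the root in $(0,1)$ of $c(2-\ln c)=1$. The left side is increasing on $(0,1)$, and $0.31<c<0.32$.

\subsection{Uniqueness Beyond Concavity}

Our main result (proof in App.~\ref{app:main}) turns a local condition on one profile into global uniqueness.

\begin{theorem}[Uniqueness with the optimal constant]\label{thm:main}
Let $1\le\alpha\le1+c$. Let $\Kbt$ be a stationary profile in which each pair $(n,m)$ satisfies one of the following:
\begin{itemize}
\item[(A)] $p_{n,m}>0$ and $\alpha\le1+c\,p_{n,m}$;
\item[(B)] $p_{n,m}=0$ and $\beta_{n,m}\ge(2\delta)^{\delta/\alpha}$.
\end{itemize}
Then $\Kbt$ is a Nash equilibrium, and it is the only correlated equilibrium.

In particular, a Nash equilibrium whose shares are all at least $\rho>0$ is the only correlated equilibrium whenever $1\le\alpha\le1+c\rho$.
\end{theorem}

At $\alpha=1$, conditions (A) and (B) are just the first-order conditions. For $\alpha$ slightly above $1$, the bound in (B) drops faster than any linear function of $\delta$, while the stationary profile moves by only $O(\delta)$. This gives a result with no hypothesis on the instance (proof in App.~\ref{app:every}).

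\begin{theorem}[Every instance]\label{thm:every}
Every instance has a threshold $\alpha^*>1$ such that, for all $0<\alpha\le\alpha^*$, the atomic game has exactly one correlated equilibrium. This equilibrium is a pure Nash equilibrium.
\end{theorem}

\paragraph{Idea of the proof.} From an arbitrary profile $\K\ne\Kbt$, let each LP consider the unilateral move
\begin{equation}\label{eq:dev}
\K_n'\triangleq(1-c)\K_n+c\,\Kbt_n .
\end{equation}
It is affordable, and we show that the gains from these $N$ moves have a strictly positive sum.

The step size matters. Suppose an LP with a small share $p$ has left a range and the others have made up its weight. To leading order, a step of size $s$ back into the range earns
\[
f_m\,sp\,\big[(1-s)p-\delta(1-\ln s)\big]
\]
net of shadow cost. The bracket is negative both as $s\to0$ and at $s=1$. The largest ratio $\delta/p$ for which some step pays is $\max_s(1-s)/(1-\ln s)$. This maximum equals $c$ and is attained at $s=c$. The appendix proves that the same step works for all shares and all profiles, with no approximation.

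\subsection{Larger Exponents}

Beyond the bound of Thm.~\ref{thm:main}, other equilibria may appear. For every exponent, however, they must contain a small share (proof in App.~\ref{app:whole}).

\begin{theorem}[All exponents]\label{thm:whole}
Let $\alpha>1$. At most one stationary profile has all shares at least $1-1/\alpha$, and such a profile is a Nash equilibrium.
\end{theorem}

\subsection{Properties of the Unique Equilibrium}\label{sec:prop}

The budget dominance and waterfilling properties found in \cite{tang} for $\alpha\le1$ carry over. Proofs for this subsection are in App.~\ref{app:prop}.

\begin{proposition}[Waterfilling]\label{prop:water}
In the setting of Thm.~\ref{thm:main}, $B_i\le B_j$ implies $\Kt_{i,m}\le\Kt_{j,m}$ for all $m$. All LPs with unspent budget play the same action, and there is $h\ge0$ with $\widetilde A_n=\min\{h,B_n\}$ for all $n$.
\end{proposition}

For two classes of pools, the threshold can be read off from the budgets.

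\begin{corollary}[Explicit thresholds]\label{cor:explicit}
Let $\chi_m=0$ for all $m$, and let $\rho\triangleq\min_nB_n^\alpha/\sum_iB_i^\alpha$. Suppose that either (i) all budgets are equal, or (ii) $\tau_m/\epsilon_m$ does not depend on $m$. If $1\le\alpha\le1/(1-\rho)$, there is a Nash equilibrium with all shares at least $\rho$. If $1\le\alpha\le1+c\rho$, it is the only correlated equilibrium.
\end{corollary}

Case (i) gives uniqueness up to $\alpha=1+c/N$ for arbitrary fees and losses. Case (ii) includes every one-range pool, such as a constant product market maker.

\subsection{Optimality}

The following examples (proof in App.~\ref{app:sharp}) delimit Thms.~\ref{thm:main} and~\ref{thm:every}. All have $\chi_m=0$.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item For every $\alpha>1$, some instance has several Nash equilibria, and some instance has no pure Nash equilibrium. Hence $\alpha^*$ must depend on the instance.
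\item Fix $c'\in(c,1]$. For all large $N$, a one-range pool with $N$ identical LPs and $\alpha=1+c'/N$ has a Nash equilibrium with all shares $1/N$, and at least $N$ other Nash equilibria. Hence $c$ is optimal.
\item For every $1<\alpha\le5/4$, a one-range pool with three LPs has a Nash equilibrium with shares $(\frac12,\frac12,0)$ and a second Nash equilibrium. Hence the cost condition in (B) cannot be dropped.
\item Fix any $c'\in(0,1]$. For all large even $N$, the pool in part 2 with $\alpha=1+c'/N$ has a coarse correlated equilibrium other than the symmetric Nash equilibrium. Hence Thm.~\ref{thm:main} fails for coarse correlated equilibria, whichever positive constant replaces $c$.
\end{enumerate}
\end{proposition}

\section{Related Work}

\paragraph{Concave allocation games.} The closest work is \cite{tang}, from which we take the model and the waterfilling property. Related uniqueness theorems for concave technologies appear in \cite{xzz} for networks of contests and in \cite{maljkovic} for resource-splitting games. Belokon and Berezovskiy \cite{belokon} prove uniqueness of aggregate liquidity in a mean-field CLMM model with pro-rata fees.

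\paragraph{Contests with increasing returns.} Each range is a Tullock contest. For a single contest with $\alpha>1$, the participation bound $1-1/\alpha$ and the existence of equilibria with inactive players are classical \cite{pv,ch}. Part~2 of Prop.~\ref{prop:sharp} is an asymptotic evaluation of those equilibria. Our use of shares and the aggregate as coordinates follows Cornes and Hartley \cite{ch}. Xu and Zhou \cite{xz} study how the existence of pure equilibria depends on the exponent in lottery Blotto games; the non-existence example in part~1 is of that familiar type. Ewerhart \cite{ewerhart} proves that the two-player Tullock contest has a unique mixed equilibrium, and Kuang and Lu \cite{kl} study uniqueness in two-player multi-battle contests. We know of no earlier uniqueness theorem for $\alpha>1$ that covers arbitrarily many players and several contests coupled by budgets.

\paragraph{Unique correlated equilibria.} Summing the gains from moves toward a reference equilibrium is an established method. Neyman \cite{neyman} and Ui \cite{ui} use infinitesimal moves in concave games. Full moves underlie the theory of socially concave games \cite{emn,hmc}. The case $\alpha\le1$ of Thm.~\ref{thm:every} is in the spirit of these results, and we regard only $\alpha>1$ as essentially new. Sandomirskiy and Wincelberg \cite{sw} characterize games with a unique coarse correlated equilibrium and apply this to two-player contests. Parts~3 and~4 of Prop.~\ref{prop:sharp} concern three or more players. Viossat \cite{viossat} shows that having a unique correlated equilibrium is an open property of finite games, a result that does not apply to our continuous action sets. The new ingredients here are the intermediate step \eqref{eq:dev} and the inequality of Lemma~\ref{lem:range}.

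\section{Conclusion}

Equilibrium uniqueness in the CLMM game survives the loss of concavity in every instance. When all LPs cover all ranges, the guaranteed margin is $c$ times the smallest fee share, and $c$ is best possible. Some questions remain. We determine the optimal linear bound, but not the exact threshold for a fixed $\rho$. The threshold $\alpha^*$ is not explicit for general instances, and we have not optimized the factor $2$ in (B). We also do not describe the mixed equilibria that arise for large $\alpha$.

\appendix

\section{Best Responses}

\begin{lemma}\label{lem:kkt}
For every $\alpha>0$, every Nash equilibrium $\Kbt$ is stationary. If $\alpha=1$, the multipliers can be chosen so that $\beta_{n,m}\ge1$ whenever $\Kt_{n,m}=0$.
\end{lemma}

\begin{proof}
Suppose $\nut_{-n,m}=0$. If $\Kt_{n,m}>0$, halving it keeps the fee and lowers the loss. If $\Kt_{n,m}=0$, the action
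\begin{equation}\label{eq:grab}
(1-\theta)\Kbt_n+\theta(B_n/\epsilon_m)\mathbf e_m
\end{equation}
wins all of $f_m$ at a cost of $O(\theta)$, where $\mathbf e_m$ is a unit vector and $\theta>0$ is small. Both cases contradict optimality, so $\nut_{-n,m}>0$. The KKT conditions in the positive coordinates of $\Kbt_n$ now give \eqref{eq:foc}. For $\alpha=1$, the utility is also differentiable in the zero coordinates, where the KKT conditions give $f_m/\nut_m\le w_{n,m}$.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $\alpha\ge1$, $R>0$ and $H(x)=x^\alpha/(x^\alpha+R)$.
\begin{itemize}
\item[(a)] For $x>0$, $H''(x)$ has the sign of $\delta-2\alpha H(x)$. If $x_0>0$ and $H(x_0)\ge\delta/\alpha$, the tangent to $H$ at $x_0$ lies above $H$ on $[0,\infty)$.
\item[(b)] The average return $H(x)/x$ increases while $H(x)\le\delta/\alpha$, that is, while $x^\alpha\le\delta R$, and decreases afterwards. Its supremum is $\delta^{\delta/\alpha}/(\alpha R^{1/\alpha})$.
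\end{itemize}
\end{lemma}

\begin{proof}
We have $xH'=\alpha H(1-H)$ and $x^2H''=\alpha H(1-H)(\delta-2\alpha H)$. This gives (b) and the sign of $H''$. The point $x_0$ lies in the concave part of $H$, so the tangent dominates $H$ on that part. At $0$ the tangent has value $H(x_0)(\alpha H(x_0)-\delta)\ge0=H(0)$. It therefore dominates $H$ at both ends of the convex part, and hence on all of it.
\end{proof}

\begin{lemma}\label{lem:ne}
Let $\alpha\ge1$. A stationary profile is a Nash equilibrium if every positive share is at least $\delta/\alpha$ and every pair with zero share satisfies (B).
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:curve} with $R=\nut_{-n,m}$. The point $\Kt_{n,m}$ maximizes $f_mH(x)-w_{n,m}x$ over $x\ge0$, by (a) and \eqref{eq:foc} if it is positive, and by (b) if it is zero. So $\Kbt_n$ maximizes $U_n-\lambda_nA_n$. By complementary slackness, it is a best response.
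\end{proof}

\section{Proof of Thm.~\ref{thm:main}: Uniqueness}\label{app:main}

In this section $0\le\delta\le c$. Put
\[
a\triangleq\alpha c<\tfrac12,\qquad b(x)\triangleq x+cx^2 .
\]

\subsection{Elementary Inequalities}

\begin{lemma}\label{lem:elem}
\begin{itemize}
\item[(i)] For $z\in[0,1]$ and $\theta=1-z^\alpha$,
\[
\alpha(1-z)\le\theta+\delta\theta^2,\qquad
c\theta-(1-2c)\delta\theta^2\le\big((1-c)z+c\big)^\alpha-z^\alpha\le c\theta .
\]
\item[(ii)] For $0<x\le1$ and $0\le y\le1$,
\[
\frac{x\,(1-(1-2c)x)}{1-y+cx}>(1-x)\,b(x)+x\,b(y).
\]
\item[(iii)] For $q>0$, $\ \alpha q^{\delta/\alpha}\exp(-q/2)\le(2\delta)^{\delta/\alpha}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The power series of $\alpha(1-(1-\theta)^{1/\alpha})$ starts with $\theta$. Its other coefficients are nonnegative and sum to $\delta$. This proves the first bound.

For the second, put $\eta=1-z\le\theta$. Since $1\le\alpha\le2$, we have $(1-\eta)^\alpha=1-\alpha\eta+\sum_{j\ge2}k_j\eta^j$ with $k_j\ge0$. Hence
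\[
J(\eta)\triangleq(1-c)z^\alpha+c-\big((1-c)z+c\big)^\alpha=\sum_{j\ge2}k_j\big[(1-c)-(1-c)^j\big]\eta^j
\]
satisfies $0\le J(\eta)\le\eta^2J(1)$. By the definition of $c$,
\[
J(1)=c-c^\alpha\le\delta c\ln(1/c)=(1-2c)\delta .
\]
The quantity to be bounded equals $c\theta-J(\eta)$.

(ii) Divide by $x$ and clear the denominator. The difference of the two sides becomes
\[
(1-c)y^2-xy+c(2-c)x^2+c\,(y-cx)(y^2-x^2).
\]
The first two terms sum to at least $-x^2/(4(1-c))\ge-0.37x^2$. The third exceeds $0.52x^2$. The last is negative only if $cx<y<x$. In that case $(y-cx)(x-y)\le(1-c)^2x^2/4\le x^2/8$ and $c(x+y)\le0.64$, so it is at least $-0.08x^2$. The total is positive.

(iii) This is clear for $\delta=0$. Otherwise the left side is maximal at $q=2\delta/\alpha$. There it equals $(2\delta)^{\delta/\alpha}(\alpha\exp(-\delta))^{1/\alpha}$, and $\alpha\le\exp\delta$.
\end{proof}

\subsection{The Inequality for One Range}

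We fix a range and drop its index.

\begin{lemma}\label{lem:range}
Let $\Kt\in\mathbb R_{\ge0}^N$ have $\nut_{-n}>0$ for all $n$. Let $w_1,\dots,w_N$ be numbers such that \eqref{eq:foc} holds and each $n$ satisfies (A) or (B), with $\beta_n=w_n\nut^{1/\alpha}/f$. For $K\in\mathbb R^N_{\ge0}$, put $K_n'=(1-c)K_n+c\Kt_n$. Let $G_n$ be the change in LP $n$'s share when it alone moves from $K_n$ to $K_n'$. Then
\begin{equation}\label{eq:range}
\sum_n\Big[G_n-\frac{w_n}{f}(K_n'-K_n)\Big]\ge0,
\end{equation}
with equality only if $K=\Kt$.
\end{lemma}

\begin{proof}
Suppose first that $\nu=0$. Some LP has $p_n>0$. Each such LP contributes $1-ap_n(1-p_n)>0$, and the others contribute $0$.

Now let $\nu>0$, and set
\[
S=\nu/\nut,\qquad T=S^{1/\alpha},\qquad q_n=K_n^\alpha/\nu,\qquad
\mu(T)=\begin{cases}T-1,&T\le1,\\ \ln T,&T\ge1.\end{cases}
\]
The shares satisfy
\begin{equation}\label{eq:sum}
\sum_n(q_n-p_n)=\frac{\chi}{\nut}\Big(1-\frac1S\Big),
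\end{equation}
so $\mu(T)\sum_n(q_n-p_n)\ge0$. It therefore suffices to prove, for each $n$, that
\[
\Psi\triangleq G_n-\frac{w_n}{f}(K_n'-K_n)-a\,\mu(T)(q_n-p_n)\ge0,
\]
with strict inequality if $K_n\ne\Kt_n$.

We now drop the index $n$ as well. With $d=((K')^\alpha-K^\alpha)/\nut$, we have $G=(1-q)d/(S+d)$. If $p>0$, put $t=K/\Kt$. Then $qS=pt^\alpha$, $d=p[((1-c)t+c)^\alpha-t^\alpha]$, and \eqref{eq:foc} gives
\begin{equation}\label{eq:psi}
\Psi=\frac{(1-q)d}{S+d}-ap(1-p)(1-t)-a\,\mu(T)(q-p).
\end{equation}
In Cases 2--4 we treat \eqref{eq:psi} as a function of numbers $p\in(0,1)$, $t\ge0$ and $S>0$, subject to $pt^\alpha\le S$ and $\delta\le cp$.

\medskip
\noindent\textbf{Case 1.} $p=0$. If $K=0$, then $\Psi=0$. Otherwise $q>0$ and $d=-\sigma qS$, where $\sigma=1-(1-c)^\alpha\le a$. Hence $G\ge-aq(1-q)/(1-aq)$. Also
\[
-\frac wf(K'-K)=c\beta q^{1/\alpha}T\ge aqVT,\qquad V\triangleq\exp(-q/2),
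\]
by (B) and Lemma~\ref{lem:elem}(iii). We have $VT-\mu(T)\ge1-q/2$. For $T\le1$, this follows from $VT+1-T\ge V$. For $T\ge1$, it follows from $VT\ge1+\ln(VT)$. Since $a<1/2$,
\[
\frac{\Psi}{aq}\ge1-\frac q2-\frac{1-q}{1-q/2}>0 .
\]

\medskip
\noindent\textbf{Case 2.} $p>0$ and $t>1$. Put $\omega=1-1/t\in(0,1)$. Then $d=-\sigma qS$ with $\sigma=1-(1-c\omega)^\alpha\le a\omega$, so
\begin{equation}\label{eq:case2}
\frac\Psi a\ge p(1-p)(t-1)-\frac{\omega\,q(1-q)}{1-a\omega q}-\mu(T)(q-p).
\end{equation}
Note that $T=t(p/q)^{1/\alpha}$.

Suppose $q\le p$, and put $\omega'=\omega/(1-\omega/2)=2(t-1)/(t+1)$. Then $\mu(T)\ge\ln t\ge\omega'$, $\ t-1>\omega'$, and $\omega/(1-a\omega q)\le\omega'$. Thus
\[
\Psi/a>\omega'\big[p(1-p)-q(1-q)+p-q\big]=\omega'(p-q)(2-p-q)\ge0 .
\]

Suppose $q>p$. Put $Z=tp/q$, so that $T/Z=(q/p)^{\delta/\alpha}\ge1$. The function $\mu$ satisfies $z\mu'(z)\le1$ and $\mu(z)\le z-1$. Therefore
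\[
\mu(T)\le\mu(Z)+\frac\delta\alpha\ln\frac qp\le Z-1+c(q-p),
\]
where we used $\delta\le cp$. Put $\eta=t-1$ and $k=1-aq$. Then $\omega/(1-a\omega q)=\eta/(1+k\eta)$ and $Z-1=(p\eta-(q-p))/q$. So \eqref{eq:case2} gives
\[
\frac\Psi a\ge\frac{1-q}{q}\Big[p^2\eta-\frac{q^2\eta}{1+k\eta}\Big]+\Big(\frac1q-c\Big)(q-p)^2 .
\]
By the AM--GM inequality, the bracket equals
\[
\frac1k\Big[p^2(1+k\eta)+\frac{q^2}{1+k\eta}-p^2-q^2\Big]\ge-\frac{(q-p)^2}{k}.
\]
Consequently
\[
\frac\Psi a\ge\Big(\frac{1-a}{1-aq}-c\Big)(q-p)^2\ge(1-a-c)(q-p)^2>0 .
\]

\medskip
\noindent\textbf{Case 3.} $p>0$, $t\le1$ and $S\le1$. Put $x=p(1-t^\alpha)$ and $y=1-S$, so that $p-q=x-qy$. Write \eqref{eq:psi} as
\[
\Psi/c=(1-q)P-(1-p)Q-(p-q)W,
\]
where
\[
P=\frac{d/c}{S+d},\qquad Q=\alpha p(1-t),\qquad W=\alpha(1-T).
\]
Apply Lemma~\ref{lem:elem}(i) with $z=t$ and with $z=T$, and use $\delta\le cp$. This gives
\[
Q\le b(x),\qquad W\le b(y),\qquad x\,(1-(1-2c)x)\le d/c\le x .
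\]
By Lemma~\ref{lem:elem}(ii),
\begin{equation}\label{eq:P}
P\ge(1-x)b(x)+x\,b(y),
\end{equation}
strictly if $t<1$. (If $t=1$, both sides vanish.)

Suppose $q\le p$. We have $1-p=(1-q)(1-x)-q(x-y)$ and $p-q=(1-q)x+q(x-y)$. Hence
\[
\Psi/c\ge(1-q)\big[P-(1-x)b(x)-x\,b(y)\big]+q\,(x-y)\big(b(x)-b(y)\big)\ge0,
\]
because $b$ is increasing. The inequality is strict if $t<1$, since $q\le p<1$.

Suppose $q>p$. Then $x<qy\le y$, so \eqref{eq:P} gives $P\ge b(x)\ge Q$. Also $T<t$, so $W>Q$. Hence
\[
\Psi/c=(1-q)(P-Q)+(q-p)(W-Q)>0 .
\]

\medskip
\noindent\textbf{Case 4.} $p>0$, $t\le1$ and $S>1$. Here $d\ge0$ and $q<p$. Put $C=ap(1-p)(1-t)$. With $p$ and $t$ fixed, regard
\[
G(S)=\frac dS\cdot\frac{S-pt^\alpha}{S+d}
\]
as a function of $S$. The second factor is nondecreasing, and Case~3 at $S=1$ gives $G(1)\ge C$. So $G(S)\ge C/S$. Since $\alpha(1-p)\le1$, we also have $c(p-q)\ge cp(1-t)\ge C$. Therefore
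\[
-a\,\mu(T)(q-p)=c(p-q)\ln S>c(p-q)(1-1/S)\ge C(1-1/S).
\]
Adding the two bounds gives $\Psi>0$.
\end{proof}

\subsection{Completing the Proof}

The profile $\Kbt$ is a Nash equilibrium by Lemma~\ref{lem:ne}. For a feasible profile $\K$, define $\K_n'$ by \eqref{eq:dev} and set
\[
\Phi(\K)\triangleq\sum_n\big[U_n(\K_n';\K_{-n})-U_n(\K)\big].
\]
Complementary slackness gives $\lambda_n(\widetilde A_n-A_n)=\lambda_n(B_n-A_n)\ge0$. Hence
\begin{equation}\label{eq:cost}
\sum_m\tau_m(K'_{n,m}-K_{n,m})\le\sum_mw_{n,m}(K'_{n,m}-K_{n,m}).
\end{equation}
Multiply \eqref{eq:range} by $f_m$, sum over $m$, and use \eqref{eq:cost}. We obtain $\Phi(\K)>0$ for all $\K\ne\Kbt$, while $\Phi(\Kbt)=0$.

The map $\K_n\mapsto\K_n'$ is a feasible deviation, and utilities are bounded. So every correlated equilibrium satisfies $\mathbb E\,\Phi(\K)\le0$, which forces $\K=\Kbt$ almost surely. The last sentence of the theorem follows from Lemma~\ref{lem:kkt}. \qed

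\section{Proofs of Thms.~\ref{thm:whole} and~\ref{thm:every}}

We compare two profiles $\Kbt$ and $\K$ with the same support. For a pair $(n,m)$ in that support, let $p,q,t,T$ be as in App.~\ref{app:main}. Define
\[
D_{n,m}\triangleq q(1-q)(1/t-1)+p(1-p)(t-1).
\]
Put $Z=tp/q=T(p/q)^{\delta/\alpha}$ and $\varphi(z)=z-1-\ln z\ge0$. Expanding the right side verifies the identity
\begin{equation}\label{eq:D}
D_{n,m}=(q-p)^2+(q-p)\ln Z+p(1-q)\varphi(1/Z)+q(1-p)\varphi(Z).
\end{equation}
By \eqref{eq:sum}, $\sum_n(q_n-p_n)\ln T\ge0$ in every range.

\subsection{Proof of Thm.~\ref{thm:whole}: All Exponents}\label{app:whole}

Such a profile is a Nash equilibrium by Lemma~\ref{lem:ne}. Let $\K$ and $\Kbt$ be two of them, with multipliers $\lambda_n$ and $\widetilde\lambda_n$. By \eqref{eq:foc} and complementary slackness,
\[
\alpha\sum_mf_mD_{n,m}=-(\lambda_n-\widetilde\lambda_n)(A_n-\widetilde A_n)\le0\qquad\text{for each }n.
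\]
Sum over $n$ and apply \eqref{eq:D}:
\[
0\ge\sum_{n,m}f_m\Big[(q-p)^2-\frac\delta\alpha(q-p)\ln\frac qp+q(1-p)\varphi(Z)\Big].
\]
If $q\ne p$, then
\[
(q-p)\ln\frac qp<\frac{(q-p)^2}{\min\{p,q\}}\le\frac\alpha\delta(q-p)^2 .
\]
So every bracket is nonnegative and must vanish. This forces $q=p$ and $Z=1$, hence $t=1$, for every pair. \qed

\subsection{Proof of Thm.~\ref{thm:every}: Every Instance}\label{app:every}

\textbf{Existence for $\alpha\le1$.} This is stated in \cite{tang}. We include an argument because the utilities are discontinuous at $\nu_m=0$. Replace each $\chi_m$ by $\chi_m+\eta$ with $\eta>0$. Each utility is then continuous, and concave in the LP's own action, on a product of compact convex sets. So a Nash equilibrium $\K^\eta$ exists \cite[Thm.~1]{rosen}. Let $\K^\eta\to\Kbt$ along a sequence $\eta\to0$.

Suppose $\nut_m=0$ for some $m$. Along a subsequence, a fixed LP has share at most $1/2$ in range $m$. The deviation \eqref{eq:grab}, applied to its action in $\K^\eta$, raises that share to $1-o(1)$. Its other effects cost $O(\theta)$, uniformly in $\eta$. This is a contradiction, so all $\nut_m>0$. The equilibrium utilities therefore converge, as does the utility of each fixed deviation. Hence $\Kbt$ is a Nash equilibrium.

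\medskip
\noindent\textbf{Uniqueness for $\alpha\le1$.} Use the variables $Y_{n,m}=K_{n,m}^\alpha$. Fees are now shared with exponent $1$, the action sets are convex, and the losses $C_n(Y_n)=\sum_m\tau_mY_{n,m}^{1/\alpha}$ are convex. Let $\widetilde Y$ be a Nash equilibrium. By Lemma~\ref{lem:kkt}, the marginal fees $w_{n,m}\triangleq f_m\nut_{-n,m}/\nut_m^2$ are well defined and positive. They satisfy the hypotheses of Lemma~\ref{lem:range} with exponent $1$.

Optimality of $\widetilde Y_n$ along the segment to any feasible $Y_n$, together with convexity of $C_n$, gives
\[
\sum_mw_{n,m}(Y_{n,m}-\widetilde Y_{n,m})\le C_n(Y_n)-C_n(\widetilde Y_n).
\]
For $Y_n'=(1-c)Y_n+c\widetilde Y_n$, it follows that
\[
C_n(Y_n')-C_n(Y_n)\le c\big(C_n(\widetilde Y_n)-C_n(Y_n)\big)\le\sum_mw_{n,m}(Y'_{n,m}-Y_{n,m}).
\]
This replaces \eqref{eq:cost}, and the argument following \eqref{eq:cost} shows that $\widetilde Y$ is the only correlated equilibrium.

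\medskip
\noindent\textbf{Exponents above $1$.} Let $\K^1$ be the equilibrium at $\alpha=1$, with multipliers $\lambda^1_n$ from Lemma~\ref{lem:kkt}, and let $E$ be its support. Let $\mathcal X$ be the set of feasible profiles that vanish off $E$ and satisfy
\begin{equation}\label{eq:box}
|K_{n,m}-K^1_{n,m}|\le K^1_{n,m}/2\qquad\text{for }(n,m)\in E .
\end{equation}
This set is compact and convex. The field $g^\alpha(\K)=(\partial U_n/\partial K_{n,m})_{(n,m)\in E}$ is smooth in $(\K,\alpha)$ on $\mathcal X\times[1,2]$. A continuous field on a nonempty compact convex set admits a solution of the associated variational inequality \cite{hs}. So there is $\K^\alpha\in\mathcal X$ with
\[
\langle g^\alpha(\K^\alpha),\K-\K^\alpha\rangle\le0\qquad\text{for all }\K\in\mathcal X .
\]
The equilibrium $\K^1$ satisfies the same inequality for $g^1$.

Apply \eqref{eq:D} at $\alpha=1$ with $\Kbt=\K^1$, so that $Z=S$. For $\K\in\mathcal X$,
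\begin{align*}
\langle g^1(\K)-g^1(\K^1),\K^1-\K\rangle=\sum_Ef_mD_{n,m}
&\ge\sum_Ef_m\big[(q-p)^2+q(1-p)\varphi(S)\big]\\
&\ge\kappa\|\K-\K^1\|^2
\end{align*}
for a constant $\kappa>0$. The last step uses three facts on $\mathcal X$: the factor $q(1-p)$ is bounded away from $0$; $\varphi(S)$ is at least a constant times $(S-1)^2$; and $K_{n,m}-K^1_{n,m}=\nu^1_m(qS-p)$. Combining this with the two variational inequalities gives
\[
\kappa\|\K^\alpha-\K^1\|^2\le\langle g^1(\K^\alpha)-g^\alpha(\K^\alpha),\K^1-\K^\alpha\rangle\le O(\delta)\,\|\K^\alpha-\K^1\| .
\]
Hence $\K^\alpha=\K^1+O(\delta)$.

For small $\delta$, the constraints \eqref{eq:box} are therefore slack, and only the budgets can bind. So $\K^\alpha$ is stationary, with multipliers given by $\lambda_n^\alpha\epsilon_m=g^\alpha_{n,m}(\K^\alpha)$ for $(n,m)\in E$. An LP with no pair in $E$ has $\lambda_n^\alpha=\lambda_n^1=0$. In both cases $\lambda_n^\alpha=\lambda_n^1+O(\delta)$.

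The shares on $E$ are bounded away from $0$, so (A) holds on $E$ for small $\delta$. Off $E$, Lemma~\ref{lem:kkt} gives $\beta_{n,m}\ge1-O(\delta)$, whereas
\[
(2\delta)^{\delta/\alpha}=1-(1+o(1))\,\delta\ln(1/\delta).
\]
So (B) holds off $E$ for small $\delta$, and Thm.~\ref{thm:main} applies. \qed

\section{Properties of the Unique Equilibrium}\label{app:prop}

\begin{proof}[Proof of Prop.~\ref{prop:water}]
For a positive share $p$, equation \eqref{eq:foc} reads $\beta_{n,m}=\alpha p^{\delta/\alpha}(1-p)$. This is strictly decreasing for $p\ge\delta/\alpha$. By Lemma~\ref{lem:elem}(iii), it is also smaller than the normalized cost of any pair satisfying (B). Hence $\lambda_i\ge\lambda_j$ implies $\Kbt_i\le\Kbt_j$ coordinatewise.

Let $B_i\le B_j$. If $\lambda_i\ge\lambda_j$, then $\Kbt_i\le\Kbt_j$. Otherwise $\Kbt_j\le\Kbt_i$ and $\lambda_j>0$. Then $\widetilde A_j=B_j\ge\widetilde A_i$, which forces $\Kbt_i=\Kbt_j$.

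An LP with unspent budget has multiplier $0$, so its action dominates every other LP's action. The remaining claims follow with $h=\max_n\widetilde A_n$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:explicit}]
The condition $\alpha\le1/(1-\rho)$ means $\rho\ge\delta/\alpha$. By Lemma~\ref{lem:ne} and Thm.~\ref{thm:main}, it suffices to find a stationary profile with all shares at least $\rho$.

(i) Take
\[
\Kt_{n,m}=\frac{\alpha(N-1)f_m}{N^2(\tau_m+\lambda\epsilon_m)},
\]
with the least $\lambda\ge0$ that makes this affordable. All shares are $1/N=\rho$.

(ii) Let $r=\tau_m/\epsilon_m$ and $F=\sum_mf_m$, and let LP $N$ have the largest budget. For $h>0$, put $A_n=\min\{h,B_n\}$ and $\Kt_{n,m}=A_nf_m/(F\epsilon_m)$. In every range, LP $n$ has share $p_n=A_n^\alpha/\sum_iA_i^\alpha\ge\rho$. Equation \eqref{eq:foc} becomes
\[
r+\lambda_n=r_n(h)\triangleq\frac{\alpha F\,p_n^{\delta/\alpha}(1-p_n)}{(\sum_iA_i^\alpha)^{1/\alpha}} .
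\]
As $p_N\ge p_n\ge\delta/\alpha$, we have $r_n(h)\ge r_N(h)$. The function $r_N$ is continuous and tends to $\infty$ as $h\to0$. Take $h=B_N$ if $r_N(B_N)\ge r$, and otherwise take $h<B_N$ with $r_N(h)=r$. Then all $\lambda_n\ge0$. An LP with unspent budget has $A_n=A_N=h<B_N$, so $\lambda_n=0$.
\end{proof}

\section{Proof of Prop.~\ref{prop:sharp}: Optimality}\label{app:sharp}

All examples have $f_m=\epsilon_m=1$ and $\chi_m=0$.

\medskip
\noindent\textbf{Part 1.} For multiplicity, take $M=1$, an integer $k\ge1+1/\delta$, and $N=k+1$ LPs with unit budgets. Let $1/(k+1)<\tau<1/k$. Suppose any $k$ LPs invest $1$ and the last stays out. By Lemma~\ref{lem:curve}(b), each LP's average return increases on $(0,1]$. At $1$ it is $1/k>\tau$ for an insider and $1/(k+1)<\tau$ for the outsider. So all $k+1$ such profiles are equilibria.

For non-existence, take $N=M=2$, $B_1=1$ and $B_2=\tau_1=\tau_2=\tau\triangleq\delta/(3\alpha)$. In an equilibrium, both LPs are active in both ranges, by Lemma~\ref{lem:kkt}. Equation \eqref{eq:foc} gives
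\[
(\tau+\lambda_1)K_{1,m}=(\tau+\lambda_2)K_{2,m}=\alpha q_m(1-q_m),
\]
where $q_m$ is LP 2's share. Hence $q_1=q_2=q$ and $K_{n,m}=A_n/2$.

If $A_1=1$, then $q\le B_2^\alpha\le\tau$. Otherwise $\lambda_1=0$, so $q\le1/2$ and $\alpha q/2\le\tau A_1/2$, which again gives $q\le\tau$. Thus $q<\delta/(2\alpha)$. By Lemma~\ref{lem:curve}(a), LP 2's fee is locally strictly convex in both ranges. Moving a little liquidity from one range to the other is then profitable, a contradiction.

\medskip
\noindent\textbf{Part 2.} Take $M=1$, $\tau=1$, unit budgets and $\delta=c'/N$. For $k\in\{N-1,N\}$, let $k$ LPs invest $x_k=\alpha(k-1)/k^2$ each. Each of them has marginal fee $1$ and share $1/k\ge\delta/\alpha$, so it plays a best response by Lemma~\ref{lem:curve}(a). For $k=N$, this is the symmetric equilibrium.

For $k=N-1$, Lemma~\ref{lem:curve}(b) with $R=kx_k^\alpha$ shows that the outsider cannot gain by entering if
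\[
\alpha^2(1-1/k)\ge(k\delta)^{\delta/\alpha}.
\]
As $N\to\infty$,
\[
N\Big[2\ln\alpha+\ln\Big(1-\frac1k\Big)-\frac\delta\alpha\ln(k\delta)\Big]\longrightarrow c'(2-\ln c')-1,
\]
which is positive because $c'>c$. So for large $N$, each of the $N$ choices of outsider gives an equilibrium.

\medskip
\noindent\textbf{Part 3.} Choose $q\in(0,\delta/\alpha)$ with
\[
\frac{\alpha(1+q)}2=\Big(\frac{2q}{1-q}\Big)^{\delta/\alpha}.
\]
Such a $q$ exists. The left side is larger at $q=0$. At $q=\delta/\alpha$, the left side is $\frac12+\delta\le\frac34$, and the right side is $(2\delta)^{\delta/\alpha}\ge(2\delta)^\delta>0.8$.

Take $M=1$, $\tau=1$ and budgets $(1,1,q)$. Consider the profiles
\[
\Big(\frac{\alpha(1-q^2)}4,\frac{\alpha(1-q^2)}4,q\Big)\qquad\text{and}\qquad\Big(\frac\alpha4,\frac\alpha4,0\Big).
\]
By the choice of $q$, their shares are $(\frac{1-q}2,\frac{1-q}2,q)$ and $(\frac12,\frac12,0)$. In both, LPs 1 and 2 have marginal fee $1$ and play best responses by Lemma~\ref{lem:curve}(a). In the first profile, LP 3's average return increases on $(0,q]$ and equals $1$ at $q$, so investing $q$ is optimal. In the second, LP 3 faces more liquidity, so staying out is optimal.

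\medskip
\noindent\textbf{Part 4.} Use the pool of Part~2 with $N=2k$, and write $\delta=\gamma/k$, where $\gamma=c'/2\in(0,\frac12]$. Split the LPs into two halves. A fair coin selects one half, whose members invest $x=(1-\frac1{2k})/k$ each, while the others stay out. Each LP's expected utility is $1/(4k^2)$.

The constant action $rx$ earns
\[
u(r)=\frac12\Big(\frac{r^\alpha}{r^\alpha+k-1}+\frac{r^\alpha}{r^\alpha+k}\Big)-rx .
\]
As $k\to\infty$, we have $k^2u(r)\to r(1-r+\gamma\ln r)$ uniformly on $[0,2]$. The limit has maximum strictly below $1/4$ and is negative at $r=2$. By Lemma~\ref{lem:curve}(b), $u(r)/r$ decreases for $r\ge1$, so $u(r)<0$ for $r\ge2$ when $k$ is large. Hence no constant action is a profitable deviation. \qed

\end{document}
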